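\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newtheorem{fact}[theorem]{Fact}
\newcommand\mc\mathcal
\newcommand\twoexp{2^{2^{O(n)}}}
\newcommand\parbf[1]{\smallskip\noindent\textbf{#1}}

\title{A Short Route from LTL to COCOA and Parity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{natural colors, co-B\"uchi automata, LTL, Ramsey's theorem}

\begin{document}
\maketitle

\begin{abstract}
A chain of co-B\"uchi automata (COCOA) describes an omega-regular language
canonically, by sorting words according to their natural colors. Ehlers and
Khalimov showed how to build this chain directly from an LTL or LDL formula, or
from a weak alternating automaton, in doubly exponential time. Their
construction needs a product, a subset construction and a history-deterministic
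automaton for every level, and its analysis still draws on the determinization
of B\"uchi automata.

We give a shorter proof that uses no determinization theorem. Each level is
described by a set of transition profiles of one B\"uchi automaton, and a
one-line rule leads from each set to the next. Ramsey's theorem shows that the
rule is correct, and a counting argument bounds the number of levels. The
automata we obtain for the levels are deterministic, so their plain product is
a deterministic parity automaton of doubly exponential size.
\end{abstract}

\section{Introduction}

A canonical representation is useful only if we can compute it from the
descriptions that people write. For omega-regular languages, Ehlers and
Schewe~\cite{ES22} proposed such a representation. They give every infinite word
a \emph{natural color}, determined by the language alone. The words of color at
least $\ell$ form a co-B\"uchi language $L^\ell$, and the canonical automata for
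$L^1,L^2,\ldots$ make up the \emph{COCOA} of the language. Specifications, on the
other hand, tend to be written in linear temporal logic (LTL) or its extension,
linear dynamic logic (LDL).

Two ways to bridge this gap are known. One builds a deterministic parity
automaton (DPA) using~\cite{Saf88,Pit07} or~\cite{EKS20} and extracts the chain
from it~\cite{ES22}. The other is the direct translation of Ehlers and
Khalimov~\cite{EK26}. Their main theorem states that it takes time $\twoexp$,
which they show to be optimal. Their algorithm builds no DPA on the way, but
their proof takes two key facts from the first route: that the levels are
omega-regular, and that there are few of them. This leads us to ask:
\emph{Can the translation be read off the definition of natural colors, with no
determinization in the background?} We show that it can.

\paragraph*{LDL$\,\to\,$COCOA}
We turn the input into one nondeterministic B\"uchi automaton and summarize
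finite words by their transition profiles. By Ramsey's theorem, every infinite
word splits as $u_0u_1u_2\ldots$ with $u_1,u_2,\ldots$ sharing an idempotent
profile $e$. Natural colors are defined by inserting loops into words, and the
proof rests on the identity
\[
  u_0\,(yx)\,u_1\,(yx)\,u_2\ldots \;=\; u_0y\,(xu_1y)\,(xu_2y)\ldots
\]
It shows that insertions can turn $e$ into any idempotent having $e$ as a factor.
Conversely, insertions between the blocks leave the blocks intact, so $e$ remains
a factor. The definition of the levels thereby becomes an iteration on a finite
set.

\paragraph*{LDL$\,\to\,$DPA and LDL$\,\to\,$LDBA}
Each level turns out to say that certain factors eventually stop occurring. A
deterministic automaton checks this by restarting whenever it has seen such a
factor. Running these automata side by side gives a DPA, and from it a
limit-deterministic B\"uchi automaton (LDBA).

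\subparagraph*{Paper structure.}
Section~\ref{sec:prelims} gives the definitions and the three facts we import.
Section~\ref{sec:cocoa} proves the main theorem, and Section~\ref{sec:dpa}
deduces the other two translations. Section~\ref{sec:related} credits earlier
ideas and shows that our arguments also verify the original procedure
of~\cite{EK26}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Automata}
Nondeterministic and deterministic automata have their acceptance condition on
transitions. A B\"uchi run accepts if it takes infinitely many accepting
transitions, and a co-B\"uchi run if it takes finitely many rejecting ones. A
parity run accepts if the least color it sees infinitely often is even. We write
NBA, tDCA and tDPA for nondeterministic B\"uchi, deterministic co-B\"uchi and
deterministic parity automata. An LDBA is an NBA whose accepting transitions all
lie in a deterministic part that cannot be left. An HD-tNCA is a
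history-deterministic co-B\"uchi automaton: some strategy, seeing only the letters
read so far, builds an accepting run on every accepted word. Every tDCA is an
HD-tNCA.

As in~\cite{EK26}, the alphabet and the transition formulas of an alternating
automaton with $n$ states are assumed to have size $2^{O(n)}$. Formulas and
alternating automata enter the proof only through the following fact.

\begin{fact}[\cite{FZ17,MH84}]\label{fact:nba}
An LDL formula of size $n$ can be converted in time $2^{\mathit{poly}(n)}$ into an
equivalent weak alternating B\"uchi automaton with $O(n)$ states. An alternating
B\"uchi automaton with $n$ states can be converted in time $2^{O(n)}$ into an
equivalent NBA with $2^{O(n)}$ states.
\end{fact}

The second fact supplies the output format.

\begin{fact}[\cite{AK22}]\label{fact:canon}
Each co-B\"uchi language has a canonical minimal HD-tNCA, computable in
polynomial time from any HD-tNCA for the language.
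\end{fact}

\subsection{Natural colors and COCOA}
Let $L\subseteq\Sigma^\omega$ be omega-regular. Call an infinite word \emph{even}
if it is in $L$, and \emph{odd} otherwise.

The \emph{suffix-language-tracking machine} (SLTM) $\mc M$ has as states the
languages $u^{-1}L=\{w\mid uw\in L\}$ for $u\in\Sigma^*$. It starts in $L$ and
moves from $s$ to $\sigma^{-1}s$ on the letter $\sigma$. \emph{We identify each
infinite word with its path in $\mc M$ from the initial state.} Its factors and
suffixes are then paths too, so they remember the state in which they start.

For an infinite set $J\subseteq\mathbb N$, an \emph{injection} into $w$ at $J$ is
a word obtained by inserting, at each position in $J$, a possibly empty loop of
$\mc M$ on the current state. These are the suffix-language-preserving injections
of~\cite{EK26}. The \emph{levels} of $L$ are $L^0=\Sigma^\omega$ and, for
$\ell\geq1$,
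\[
  L^\ell=\left\{w\in L^{\ell-1}\;\middle|\;
  \begin{array}{l}
    \text{for every infinite $J$, some injection into $w$ at $J$}\\
    \text{lies in $L^{\ell-1}$ and has the parity of $\ell$}
  \end{array}\right\}.
\]
The \emph{natural color} of $w$ is the largest $\ell$ with $w\in L^\ell$. The
\emph{COCOA} of $L$ is the list $(\mc A^1,\ldots,\mc A^k)$ of canonical HD-tNCAs
for the nonempty levels $L^1,\ldots,L^k$. We do not assume that these objects
exist; this will follow from the proof.

\subsection{Ramsey's theorem}
\begin{fact}[\cite{Ram30}]\label{fact:ramsey}
Every map from the pairs $i<j$ of an infinite set $J\subseteq\mathbb N$ to a
finite set is constant on the pairs of some infinite subset of $J$.
\end{fact}

\section{Translating LDL into COCOA}\label{sec:cocoa}

Fix an NBA $\mc G$ for $L$ with state set $V$, and let $N=|V|$. For
$X\subseteq V$, let $L(X)$ be the set of words accepted from some state in $X$. A
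computation is \emph{affordable} if it takes time polynomial in $|\Sigma|$ and
$2^{N^2}$.

We first recall B\"uchi's transition profiles~\cite{Buc62}, with proofs. We then
describe the levels by profiles, turn the description into automata, and count
the levels.

\subsection{Profiles}
The \emph{matrix} $h(u)$ of a finite word $u$ has an entry for each $p,q\in V$.
The entry is $0$ if $\mc G$ has no path from $p$ to $q$ on $u$, it is $2$ if some
such path takes an accepting transition, and it is $1$ otherwise. The matrix
$h(uv)$ can be computed from $h(u)$ and $h(v)$, and we call it their product.
There are at most $3^{N^2}$ matrices, so listing $h(\Sigma^*)$ and $h(\Sigma^+)$
by appending one letter at a time is affordable.

\begin{lemma}\label{lem:buchi}
Let $h(u_0)=m$, and let $u_1,u_2,\ldots$ be nonempty words with the same matrix
$e=ee$. Then $u_0u_1u_2\ldots\in L(X)$ if and only if
\begin{equation}\label{eq:test}
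  (me)(p,q)>0\ \text{ and }\ e(q,q)=2\quad\text{for some $p\in X$ and $q\in V$.}
\end{equation}
\end{lemma}
\begin{proof}
Given \eqref{eq:test}, go from $p$ to $q$ on $u_0u_1$, and on every later block
return to $q$ through an accepting transition. Conversely, an accepting run is in
the same state $q$ after infinitely many of the blocks $u_1,u_2,\ldots$, and it
takes an accepting transition between two of these visits. The word up to such a
visit has matrix $me$, and the word between two visits has matrix $e$.
\end{proof}

This makes $\mc M$ affordable. Apply the subset construction to $\mc G$, and merge
reachable subsets $X,Y$ when $L(X)=L(Y)$. By Fact~\ref{fact:ramsey}, every word
splits as in Lemma~\ref{lem:buchi}. So $L(X)=L(Y)$ holds exactly when $X$ and $Y$
agree on \eqref{eq:test} for all $m\in h(\Sigma^*)$ and $e=ee\in h(\Sigma^+)$.
Let $V_s$ be the union of the subsets merged into the state $s$. Then
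\begin{equation}\label{eq:label}
  L(V_s)=s,\quad\text{and every path of $\mc G$ on $u$ from $V_s$ ends in
  $V_{u^{-1}s}$.}
\end{equation}

The \emph{profile} of a finite path $u$ of $\mc M$ from $s$ to $t$ is
$[u]=(s,h(u),t)$. Empty paths are allowed. There are $2^{O(N^2)}$ profiles, and
listing them is affordable. We set $[u][v]=[uv]$ when $v$ starts where $u$ ends,
and write $m(p,q)$ for the matrix entries of a profile $m$. We use four notions.
\begin{itemize}
\item A profile $m$ \emph{divides} $m'$ if $m'=xmy$ for some profiles $x,y$. This
  relation is reflexive and transitive. A set of profiles is \emph{closed} if it
  contains all divisors of its members.
\item An \emph{idempotent} at $s$ is a profile $e=ee$ of a nonempty loop on $s$.
  It is \emph{even} if $e(q,q)=2$ for some $q\in V_s$, and \emph{odd} otherwise.
\item An idempotent $e$ is a \emph{type} of $w$ if $w=u_0u_1u_2\ldots$ with
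  nonempty \emph{blocks} $u_1,u_2,\ldots$ of profile $e$. The positions at which
  the blocks start are the \emph{cuts}.
\item A word $w$ \emph{settles} in a set $P$ if, for some suffix of $w$, the
  profiles of all factors of that suffix are in $P$.
\end{itemize}

\begin{lemma}\label{lem:types}
Let $w$ be an infinite word.
\begin{enumerate}
\item[(a)] For every infinite $J$, the word $w$ has a type with all cuts in $J$.
\item[(b)] Every type of $w$ has the parity of $w$.
\item[(c)] If $e$ is a type of $w$ and $P$ is closed, then $w$ settles in $P$ if
  and only if $e\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Map each pair $i<j$ in $J$ to the profile of the factor between these
positions, and apply Fact~\ref{fact:ramsey}. Any three positions of the resulting
subset show that the common value $e$ satisfies $ee=e$.

(b) Let $e$ be a type at $s$. The word $w$ is even iff
$u_1u_2\ldots\in s=L(V_s)$. By Lemma~\ref{lem:buchi} with an empty prefix, this
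holds iff $e(p,q)>0$ and $e(q,q)=2$ for some $p\in V_s$ and $q\in V$. Such a $q$
is in $V_s$ by \eqref{eq:label}, so $e$ is even. Conversely, for even $e$ take
$p=q$.

(c) Every suffix of $w$ contains a block, which has profile $e$. Conversely, every
factor of $u_1u_2\ldots$ lies inside some $u_1\ldots u_j$, so its profile
divides $e$.
\end{proof}

\subsection{The levels as sets of profiles}

\begin{definition}\label{def:P}
Let $P^0$ be the set of all profiles. For $\ell\geq1$, let $P^\ell$ be the set of
divisors of those idempotents in $P^{\ell-1}$ that have the parity of $\ell$.
\end{definition}

All these sets are closed, and therefore $P^0\supseteq P^1\supseteq\cdots$. The
next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
A word is in $L^\ell$ if and only if it settles in $P^\ell$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, applying Lemma~\ref{lem:types} throughout. The case
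$\ell=0$ is trivial.

Let $w\in L^\ell$. Take a type $e$ of $w$, and let $J$ be its set of cuts. Some
injection $w'$ at $J$ lies in $L^{\ell-1}$ and has the parity of $\ell$. Take a
type $f$ of $w'$. It has the parity of $\ell$, and $f\in P^{\ell-1}$ by induction.
Hence $f\in P^\ell$, so $w'$ settles in $P^\ell$. The loops were inserted only at
cuts, so every suffix of $w'$ contains a block of $w$. Thus $e\in P^\ell$, and $w$
settles in $P^\ell$.

Let $w$ settle in $P^\ell$. Then it settles in $P^{\ell-1}$, so $w\in L^{\ell-1}$.
Given an infinite $J$, write $w=u_0u_1u_2\ldots$ with type $e$ and cuts in $J$.
Since $e\in P^\ell$, there are paths $x,y$ such that $f=[x]\,e\,[y]$ is an
idempotent in $P^{\ell-1}$ with the parity of $\ell$. If $e$ is at $s$ and $f$ is
at $t$, then $y$ leads from $s$ to $t$ and $x$ leads back. So $yx$ is a loop on
$s$. Insert it at every cut, and insert the empty loop elsewhere in $J$. The
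result is
\[
  w'=u_0\,(yx)\,u_1\,(yx)\,u_2\ldots=u_0y\,(xu_1y)\,(xu_2y)\ldots,
\]
which has type $f$. Hence $w'$ has the parity of $\ell$, and $w'\in L^{\ell-1}$
by induction. Thus $w\in L^\ell$.
\end{proof}

\begin{example}
Let $\Sigma=\{a,b\}$ and $L=L(\mathsf{FG}\,a)$. Take the NBA with an initial state
$p$, non-accepting loops on $p$ for both letters, and accepting $a$-transitions
from $p$ to $q$ and from $q$ to $q$. The SLTM has one state, and the profiles are
$[\varepsilon]$, $[a]$, $[b]$, $[ba]$. The idempotent $[a]$ is even, while $[b]$
and $[ba]$ are odd. Since $m[b]=[b]$ for all $m$, we get $P^1=P^0$. Next,
$P^2=\{[\varepsilon],[a]\}$ and $P^3=\emptyset$. So $L^1=\Sigma^\omega$, $L^2=L$
and $L^3=\emptyset$.
\end{example}

\subsection{A deterministic automaton for each level}

The tDCA $\mc D^\ell$ stores the profile of the path read since its last restart.
Its states are the profiles, and it starts in the profile of the empty path at the
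initial state of $\mc M$. On reading a letter, it extends the stored profile by
the corresponding transition of $\mc M$, obtaining a profile $m$.
\begin{itemize}
\item If $m\in P^\ell$, it moves to $m$ by an accepting transition.
\item Otherwise it \emph{restarts}: by a rejecting transition, it moves to the
  profile of the empty path at the end state of $m$.
\end{itemize}

\begin{lemma}\label{lem:dca}
$L(\mc D^\ell)=L^\ell$.
\end{lemma}
\begin{proof}
Infinitely many restarts cut the word into infinitely many factors with profiles
outside $P^\ell$, so it does not settle in $P^\ell$. If there are finitely many
restarts, consider the suffix after the last one, or the whole word if there is
none. Its nonempty prefixes have profiles in $P^\ell$. As $P^\ell$ is closed, so do
all its factors. Now apply Lemma~\ref{lem:main}.
\end{proof}

\subsection{The number of levels}

Write $p\xrightarrow{m}q$ for $m(p,q)>0$. Let $e$ be an idempotent at $s$. The
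relation $\xrightarrow{e}$ is transitive, so it splits the states $q\in V_s$ with
$q\xrightarrow{e}q$ into \emph{classes} of mutually related states. A class is
\emph{accepting} if $e(q,q)=2$ for one of its states, and hence, as $e=eee$, for
all of them. Thus $e$ is even iff it has an accepting class. Give accepting classes
weight $1$ and the other classes weight $2$. Let $r(e)\in\{0,\ldots,2N\}$ be the
total weight.

\begin{lemma}\label{lem:count}
If an idempotent $e$ divides an idempotent $f$ of the opposite parity, then
$r(f)<r(e)$. Consequently, $P^{2N+2}=\emptyset$.
\end{lemma}
\begin{proof}
Let $f=xey$, with $e$ at $s$. From each class $C$ of $f$ pick a state $q_C$. Since
$f=xe^{N+2}y$, there is a cycle on $q_C$ that follows this product. Two of its
states after $xe,xe^2,\ldots,xe^{N+1}$ coincide. This gives a state $p_C$ with
\[
  q_C\xrightarrow{xe}p_C\xrightarrow{e}p_C\xrightarrow{ey}q_C,
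\]
and $p_C\in V_s$ by \eqref{eq:label}. Map $C$ to the class of $e$ that contains
$p_C$.

This map is injective. Indeed, if $p_C$ and $p_D$ share a class, then
$q_C\xrightarrow{xe}p_C\xrightarrow{e}p_D\xrightarrow{ey}q_D$. So
$q_C\xrightarrow{f}q_D$, symmetrically $q_D\xrightarrow{f}q_C$, and $C=D$.
The map never lowers the weight, because $e(p_C,p_C)=2$ implies $f(q_C,q_C)=2$.
Hence $r(f)\leq r(e)$. Equality would make the map a weight-preserving bijection,
and then $e$ and $f$ would have the same parity.

Now let $P^k\neq\emptyset$ with $k\geq1$. Unfolding Definition~\ref{def:P} yields
idempotents $e_k,\ldots,e_1$, each dividing the next in this list, where
$e_i\in P^{i-1}$ has the parity of $i$. Then $0\leq r(e_1)<\cdots<r(e_k)\leq2N$,
so $k\leq2N+1$.
\end{proof}

\subsection{Procedure to translate LDL into COCOA}

\textbf{Procedure \textsc{ProfileCOCOA}.}
\begin{enumerate}
\item Convert the input into an NBA $\mc G$.
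\item Compute $\mc M$, the sets $V_s$ and the profiles.
\item Compute $P^1,P^2,\ldots$ up to the first empty set $P^{k+1}$.
\item Return the canonical forms of $\mc D^1,\ldots,\mc D^k$.
\end{enumerate}

\begin{theorem}\label{thm:cocoa}
Given an LDL formula of size $n$ or a weak alternating automaton with $n$ states,
\textsc{ProfileCOCOA} computes the COCOA of its language in time $\twoexp$. The
COCOA has $2^{O(n)}$ levels and $\twoexp$ states.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dca}, $\mc D^\ell$ recognizes $L^\ell$. For $1\leq\ell\leq k$,
the set $P^\ell$ contains an idempotent $[z]$ with $z$ a nonempty loop. A word
that reaches this loop and repeats it forever has type $[z]$, so it lies in
$L^\ell$. No word settles in $P^{k+1}=\emptyset$. Hence the nonempty levels are
exactly $L^1,\ldots,L^k$, and the output is the COCOA.

We have seen that Step~2 is affordable. Each $P^\ell$ is obtained from $P^{\ell-1}$
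by running through all triples of profiles, and $k\leq2N+1$ by
Lemma~\ref{lem:count}. Each $\mc D^\ell$ has $2^{O(N^2)}$ states, so Step~4 is
affordable by Fact~\ref{fact:canon}. By Fact~\ref{fact:nba}, Step~1 takes time
$2^{\mathit{poly}(n)}$, and both $N$ and $|\Sigma|$ are $2^{O(n)}$. The total time
is therefore $\twoexp$.
\end{proof}

\section{Translating LDL into tDPA and LDBA}\label{sec:dpa}

Let $\mc P$ be the synchronous product of $\mc D^1,\ldots,\mc D^k$. Color each
transition with the largest $c\in\{0,\ldots,k\}$ such that none of
$\mc D^1,\ldots,\mc D^c$ restarts on it. This way of combining a chain of tDCAs is
due to Ehlers and Khalimov; see~\cite{Ehl26}.

\begin{theorem}
For the inputs of Theorem~\ref{thm:cocoa}, an equivalent tDPA and an equivalent
LDBA, each with $\twoexp$ states, can be computed in time $\twoexp$.
\end{theorem}
\begin{proof}
Let $w$ have natural color $c$. By Lemma~\ref{lem:dca}, the automata
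$\mc D^1,\ldots,\mc D^c$ restart finitely often, while $\mc D^{c+1}$ restarts
infinitely often if $c<k$. So $c$ is the least color that $\mc P$ sees infinitely
often. Moreover, $w$ has the parity of $c$, since otherwise inserting empty loops
would show $w\in L^{c+1}$. Thus $\mc P$ recognizes $L$. It has
$(2^{O(N^2)})^{2N+1}=\twoexp$ states.

For the LDBA, start from $\mc P$ with no accepting transitions. For each even
$c\leq k$, add a copy of $\mc P$ in which transitions of color $c$ are accepting
and transitions of smaller color lead to a rejecting sink. Let every transition of
the initial part also lead to the twin of its target in each copy. Some run
accepts in copy $c$ iff $c$ is the least color seen infinitely often.
\end{proof}

\section{Related Works}\label{sec:related}

Most of our tools are classical. Profiles, their use with Ramsey's theorem, and
the equivalence test based on them come from B\"uchi~\cite{Buc62} and from Sistla,
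Vardi and Wolper~\cite{SVW87}. Carton and Perrin~\cite{CP97} use chains of
idempotents with alternating acceptance to describe the Wagner hierarchy. Tracking
which factors recur, by an automaton that restarts, is familiar from algebraic
proofs of determinization~\cite{Col11,Boj20}. Jecker~\cite{Jec21} bounds chains of
idempotent Boolean matrices quadratically, and the pigeonhole step in
Lemma~\ref{lem:count} is the property he calls stability.

The closest relative of Definition~\ref{def:P} is due to Bohn and
L\"oding~\cite{BL24}. They assign priorities to finite words for each suffix
language, compute them on the syntactic family of right congruences, and combine
them into a DPA. Fisman, Goldberg and Zimerman~\cite{FGZ23} discuss these
priorities together with natural colors, and layered automata~\cite{CLW26} build
on related conditions. What we add is the direct passage from the injection
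definition to the profiles of an arbitrary NBA (Lemma~\ref{lem:main}) and the
weight argument (Lemma~\ref{lem:count}).

\paragraph*{The work of Ehlers and Khalimov~\cite{EK26}}

The sets $V_s$ are the graph labelling of~\cite{EK26}. The main theorem there is
phrased for a particular procedure. Theorem~\ref{thm:cocoa} does not need that
procedure, but we recall and verify it so that the literal statement is covered
too. We take $\mc M$ as computed in Section~\ref{sec:cocoa}.

A \emph{floating automaton} is a finite $\Sigma$-labelled graph with a
letter-preserving graph morphism to $\mc M$. It accepts $w$ if some suffix of $w$
lifts to a path in it. Let $\mc G^\ell$ be an NBA for the words with the parity of
$\ell$, obtained from the weak automaton or its dual. Let $N=2^{O(n)}$ bound the
sizes of both NBAs. Starting from $\mc F^0=\mc M$, level $\ell$ is built as
follows, until an empty level appears.
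\begin{enumerate}
\item Form the product of $\mc F^{\ell-1}$ and $\mc G^\ell$, pairing states over
  $s$ with the set $V_s$ of $\mc G^\ell$. Keep only the strongly connected
  components that contain an accepting transition of $\mc G^\ell$. Call the result
  $\mc H^\ell$.
\item Obtain a deterministic floating automaton $\mc F^\ell$ by the subset
  construction, using nonempty sets only. For each state $q$ of $\mc F^{\ell-1}$,
  start it from the set of all states $(q,v)$ of $\mc H^\ell$.
\item Form a co-B\"uchi automaton on the states of $\mc M$ and $\mc F^\ell$, with
  the initial state of $\mc M$. The transitions of $\mc F^\ell$ are accepting.
  Every other triple lying over a transition of $\mc M$ is a rejecting transition.
  Canonize this automaton.
\end{enumerate}

\begin{proposition}
This procedure also computes the COCOA in time $\twoexp$.
\end{proposition}
\begin{proof}
Assume inductively that $L(\mc F^{\ell-1})=L^{\ell-1}$. Let $\mc H^\ell$ accept
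$w$, so that $w\in L^{\ell-1}$. Given $J$, insert into the lift, at each position
of $J$ that it covers, a cycle through an accepting transition. The first
projection shows that the new word is in $L^{\ell-1}$. The second is an accepting
path of $\mc G^\ell$ from the appropriate $V_s$, so the new word has the parity of
$\ell$. Thus $w\in L^\ell$.

Conversely, let $w\in L^\ell$. Assign to each factor the relation formed by the
endpoints of its lifts to $\mc H^\ell$. Fact~\ref{fact:ramsey} gives
$w=u_0u_1u_2\ldots$ where $u_1,u_2,\ldots$ have the same relation $E=EE$. Some
injection at the cuts is accepted by both $\mc F^{\ell-1}$ and $\mc G^\ell$. The
paired runs eventually stay in a kept component, so some block lifts and
$E\neq\emptyset$. All powers of $E$ equal $E$, so by pigeonhole $E$ contains a pair
$(p,p)$. Hence $u_1u_2\ldots$ lifts. We get $L(\mc H^\ell)=L^\ell$, and
$L(\mc F^\ell)=L^\ell$ by K\"onig's lemma.

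The co-B\"uchi automaton has the same language. It is history-deterministic by the
strategy of~\cite{ES22,EK26}: follow the oldest lift to $\mc F^\ell$ that is still
alive, breaking ties by starting state, and stay in $\mc M$ if there is none. A
lift is determined by its starting position and state, so only finitely many
precede the first infinite one, and they all die.

Finally, each level multiplies the number of states by at most $2^N$, and at most
$2N+2$ levels are built by Lemmas~\ref{lem:main} and~\ref{lem:count}. So all steps
are affordable.
\end{proof}

\paragraph*{Comparison with our work}

\parbf{Proof.}
Both proofs use Facts~\ref{fact:nba} and~\ref{fact:canon} for input and output.
Beyond these, Section~\ref{sec:cocoa} imports only Ramsey's theorem. It needs no
automaton for the complement, no floating automata, no subset construction per
level and no strategy for resolving nondeterminism. That the levels are co-B\"uchi
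languages, and that there are $2^{O(n)}$ of them, are conclusions of our argument,
whereas~\cite{EK26} obtains them through DPAs.

\parbf{Input.}
We never dualize the alternating automaton, so weakness is not needed.
Theorem~\ref{thm:cocoa} holds for any formalism that can be translated into NBAs
of size $2^{O(n)}$ within the time bound.

\parbf{Output.}
The COCOA is the same, being canonical. Our tDPA gives every word exactly its
natural color, but our bound on its size is $2^{O(N^3)}$, against $2^{O(N^2)}$
for the construction of~\cite{EK26} and $2^{O(N\log N)}$ for~\cite{Pit07}. All three
are $\twoexp$.

\section{Conclusion}

On the profiles of a B\"uchi automaton, injecting loops into words amounts to
divisibility between idempotents. This observation and a count of classes give the
doubly exponential translations from LDL into COCOA, tDPA and LDBA. Our aim was a
short proof. The procedure lists all profiles, and we make no claim that it is
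faster in practice than the existing ones.

\begin{thebibliography}{99}
\bibitem{AK22} B.~Abu Radi and O.~Kupferman. Minimization and canonization of GFG
  transition-based automata. \emph{Log. Methods Comput. Sci.} 18(3), 2022.
\bibitem{BL24} L.~Bohn and C.~L\"oding. Constructing deterministic parity automata
  from positive and negative examples. \emph{TheoretiCS} 3, article 17, 2024.
\bibitem{Boj20} M.~Boja\'nczyk. Languages recognised by finite semigroups, and
  their generalisations to objects such as trees and graphs, with an emphasis on
  definability in monadic second-order logic. arXiv:2008.11635, 2020.
\bibitem{Buc62} J.~R.~B\"uchi. On a decision method in restricted second order
  arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, 1962.
\bibitem{CP97} O.~Carton and D.~Perrin. Chains and superchains for
  $\omega$-rational sets, automata and semigroups.
  \emph{Int. J. Algebra Comput.} 7(6), 1997.
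\bibitem{CLW26} A.~Casares, C.~L\"oding and I.~Walukiewicz. Layered automata: A
  canonical model for automata over infinite words. arXiv:2601.15940, 2026.
\bibitem{Col11} T.~Colcombet. Green's relations and their use in automata theory.
  In \emph{LATA}, 2011.
\bibitem{Ehl26} R.~Ehlers. How concise are chains of co-B\"uchi automata?
  arXiv:2603.19806, 2026.
\bibitem{EK26} R.~Ehlers and A.~Khalimov. A naturally-colored translation from LTL
  to parity and COCOA. In \emph{LICS}, 2026. arXiv:2410.01021.
\bibitem{ES22} R.~Ehlers and S.~Schewe. Natural colors of infinite words.
  In \emph{FSTTCS}, 2022.
\bibitem{EKS20} J.~Esparza, J.~K\v{r}et\'insk\'y and S.~Sickert. A unified
  translation of linear temporal logic to $\omega$-automata.
  \emph{J. ACM} 67(6), 2020.
\bibitem{FZ17} P.~Faymonville and M.~Zimmermann. Parametric linear dynamic logic.
  \emph{Inf. Comput.} 253, 2017.
\bibitem{FGZ23} D.~Fisman, E.~Goldberg and O.~Zimerman. A robust measure on FDFAs
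  following duo-normalized acceptance. arXiv:2310.16022, 2023.
\bibitem{Jec21} I.~Jecker. A Ramsey theorem for finite monoids.
  In \emph{STACS}, 2021. arXiv:2101.05895.
\bibitem{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on
  $\omega$-words. \emph{Theor. Comput. Sci.} 32, 1984.
\bibitem{Pit07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to
  deterministic parity automata. \emph{Log. Methods Comput. Sci.} 3(3), 2007.
\bibitem{Ram30} F.~P.~Ramsey. On a problem of formal logic.
  \emph{Proc. London Math. Soc.} 30, 1930.
\bibitem{Saf88} S.~Safra. On the complexity of $\omega$-automata.
  In \emph{FOCS}, 1988.
\bibitem{SVW87} A.~P.~Sistla, M.~Y.~Vardi and P.~Wolper. The complementation
  problem for B\"uchi automata with applications to temporal logic.
  \emph{Theor. Comput. Sci.} 49, 1987.
\end{thebibliography}

\end{document}
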